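\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Mx}{M_{*}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\sel}{\mathsf{select}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title{Context Adaptive BWTs: Linear Time Inversion\\ and the Cost of Linear Time Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A context adaptive Burrows-Wheeler Transform sorts the rotations of a string using a separate alphabet ordering for each common prefix. These transformations are as compressible as the BWT, but, apart from special families of orderings, the known algorithms for inverting and searching them take quadratic time. In this paper we show that all of them can be inverted in optimal $\Oh(n)$ time. We also show that, for a constant size alphabet and any fixed $\alpha>0$, storing $\alpha n$ bits next to the transformed string suffices to count the occurrences of a pattern in time linear in its length. The term $\alpha n$ cannot be replaced by $o(n)$ for deterministic algorithms that read the orderings one at a time. For the same algorithms, if no extra bits are stored, the known quadratic bound is optimal.
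\end{abstract}

\section{Introduction}

The Burrows-Wheeler Transform~\cite{BW} (BWT) owes its place in compressed indexing to three properties: {\bf 1}) the transformation and its inverse take linear time, {\bf 2}) its output can be compressed to the high order entropy of the input by a memoryless compressor~\cite{FGMS}, {\bf 3}) the occurrences of a pattern can be counted on its output in time linear in the pattern length~\cite{FM}.

Giancarlo, Manzini, Rosone and Sciortino~\cite{GMRS} studied a broad generalization, the {\em context adaptive BWTs}, in which the ordering used to compare two rotations depends on their longest common prefix. All these transformations have property~{\bf 2} and can be computed by a suffix tree visit. For a string of length $n$ over $\sigma$ symbols and a pattern of length $p$, it is proven in~\cite{GMRS} that inversion takes $\Oh(\sigma n^2)$ time and search $\Oh(\sigma p^2)$ time. Both bounds become linear for the subclass of {\em local orderings}, and the authors ask for further subclasses with subquadratic algorithms. To the best of our knowledge, the general bounds have not been improved since.

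In this paper we answer the question for the whole class. Inversion always takes linear time. The cost of search depends on the {\em redundancy}, that is, on the number of bits stored in addition to the transformed string. The original BWT has property~{\bf 3} with redundancy $o(n)$. We prove that, over a constant size alphabet, every context adaptive BWT has it with redundancy $\alpha n$ for any fixed $\alpha>0$, and that no general deterministic algorithm has it with redundancy $o(n)$.

More precisely, in Section~\ref{sec:inv} we give an $\Oh(n)$ time inversion algorithm (Theorem~\ref{th:inv}). In Section~\ref{sec:count} we describe two indices, both depending on a parameter $\tau$. The first takes $\Oh((n/\tau)\log n)$ bits and finds the range of rows prefixed by a pattern in $\Oh(\sigma\tau p)$ time (Theorem~\ref{th:sample}). The second, for constant $\sigma$, takes $\Oh((n/\tau)\log\tau)$ bits and counts occurrences in $\Oh(\tau^2p)$ time (Theorem~\ref{th:main}). With $\tau$ constant it gives linear time search.

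In Section~\ref{sec:lb} we prove two lower bounds on the number of orderings that a search algorithm must read. The first is $\Omega(p^2)$, even with $\Theta(n/p^2)$ bits of redundancy, and more generally $\Omega(p\sqrt{n/\rho})$ with $\rho$ bits in a wide range of parameters (Theorem~\ref{th:lb1}). The second shows that $\omega(p)$ orderings must be read whenever $\rho=o(n)$ (Theorem~\ref{th:lb2}).

\section{Notation and background}\label{sec:prel}

Let $s$ be a primitive string of length $n\ge2$ over an ordered alphabet $\Sigma$ of size $\sigma\le n$. We regard $s$ as circular and its $n$ rotations as infinite periodic strings, any two of which differ within the first $n$ symbols. We write $\ell_x$ for the number of rotations prefixed by $x$, and say that $x$ {\em occurs} if $\ell_x>0$. For $c\in\Sigma$, an occurring string $cx$ is a {\em left extension} of $x$, and an occurring string $xc$ is a {\em right extension}. A string is {\em right special} if it has at least two right extensions. The right special strings are closed under taking suffixes, and they are the branching nodes of the trie of the rotations. The empty string is $\epsilon$, patterns have length $p\le n$, and logarithms are binary.

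A context adaptive BWT is specified by an ordering $\pi_x$ of $\Sigma$ for each string $x$. Two rotations with longest common prefix $x$ are compared by applying $\pi_x$ to their next symbols. The sorted rotations are the rows of a matrix $\Mx(s)$. The output $L$ lists, row by row, the symbol that precedes the rotation in $s$; we say that the row {\em ends} with this symbol. The rows prefixed by $x$ form a range $R[x]$, with first row $b_x$ and size $\ell_x$. We denote by $R^*[x]$ the value $b_x$ together with the values $\ell_{xc}$ for $c\in\Sigma$. Prepending $c$ maps the rows of $R[x]$ that end with $c$ bijectively onto $R[cx]$, so $\ell_{cx}$ is the number of $c$'s in the portion $R[x]$ of $L$. When all the orderings are the standard one we obtain the original BWT, and we write $L_0$ and $R_0[x]$ in place of $L$ and $R[x]$.

As in~\cite{GMRS}, we work in the word RAM with word size $w=\Omega(\log n)$ and $\sigma=w^{\Oh(1)}$. Then $L$ can be stored in zeroth order entropy plus $o(n)$ bits with constant time $\rank$ queries~\cite{BN}, and our search algorithms assume this support. Also as in~\cite{GMRS}, the orderings are given, and we do not charge for their storage. Specifically, we assume that the rank of a symbol in $\pi_x$ is available in constant time, once we provide $|x|$ and constant time access to the symbols of $x$. We will use the following result.

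\begin{theorem}[{\cite[Section 3.1]{GMRS}}]\label{th:old}
From $R^*[x]$ one can compute the ranges $R[xc]$, for all $c\in\Sigma$, in $\Oh(\sigma)$ time. From $R^*[x_1\cdots x_{m-1}]$ and $R^*[x_2\cdots x_m]$ one can compute $R^*[x_1\cdots x_m]$ in $\Oh(\sigma)$ time. Consequently, for a pattern $P$ of length $p$, the range $R[P]$ can be computed in $\Oh(\sigma p^2)$ time.
\end{theorem}

\subsection{Known results and related techniques}

Permutations obtained by reordering a suffix tree first appeared in~\cite{FGMS}. For orderings that depend only on $|x|$, a cubic inversion algorithm is given in~\cite{ABWT}. That paper also inverts the Alternating BWT in linear time, and shows that the usual method based on $\rank$ does not extend to the rest of that family. The journal version~\cite{GMRRS} of~\cite{GMRS} studies further subclasses and builds an $r$-index on local orderings, but its general bounds remain quadratic.

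Our inversion algorithm adapts the enumeration of suffix tree nodes from the original BWT due to Beller et al.~\cite{BGOS} and Belazzougui~\cite{Bel}. The new point is how to locate a node when prepending a symbol does not preserve the order of the rows. Our first index samples positions with the rule that Kempa and Kociumaka~\cite{KK} use for string synchronizing sets. Our second index treats frequent and rare substrings separately. Orlandi and Venturini~\cite{OV} count frequent substrings in space proportional to the size of a pruned suffix tree. That tree can have $\Theta(n)$ nodes, so we need a different argument. Our lower bounds are encoding arguments for indices stored next to read-only data, a setting studied in~\cite{DL,GM}.

\section{Inverting Context Adaptive BWTs in linear time}\label{sec:inv}

Let $LF(i)$ be the row obtained by prepending $L[i]$ to row $i$. To recover $s$ it suffices to compute this map. We visit the right special strings by increasing length, moving from $x$ to its left extensions $cx$. The sizes of the ranges $R[cxd]$ can be read from $L$, and $\pi_{cx}$ gives their order. What is missing is $b_{cx}$, which depends on the orderings of all the prefixes of $cx$. These prefixes are visited earlier, so they can leave the value in an agreed place. For an occurring string $cx$, that place is indexed by $f(c,x)$, the first row of $R[x]$ ending with $c$.

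The algorithm uses an array $A[1,n]$ and a queue of right special strings. Each string $x$ in the queue carries its nonempty ranges $R[xd]$. Initially we compute the ranges $R[c]$ from the symbol counts and $\pi_\epsilon$, set $A[f(c,\epsilon)]=b_c$ for each occurring $c$, and enqueue $\epsilon$. A string $x$ leaving the queue is processed as follows.
\begin{enumerate}
\item For each right extension $xd$, list the distinct symbols $c$ in the portion $R[xd]$ of $L$, together with $f(c,xd)$ and $\ell_{cxd}$. Group the results by $c$.
\item Consider each $c$ listed for at least two symbols $d$, so that $cx$ is right special. Compute $f(c,x)=\min_d f(c,xd)$ and read $b_{cx}$ from $A[f(c,x)]$. Sort the symbols $d$ by $\pi_{cx}$ and obtain the ranges $R[cxd]$ by prefix sums. Set $A[f(c,xd)]=b_{cxd}$ for each of them, and enqueue $cx$.
\end{enumerate}
Since the right special strings are closed under suffixes, each of them is processed exactly once, in order of nondecreasing length.

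For example, take $s=aabaaabac$ with the orderings of~\cite[Figure~2]{GMRS}, where $\pi_\epsilon=(b,a,c)$, $\pi_a=(c,a,b)$ and $L=aabcabaaa$. Initially $A[1]=b_a=3$. Processing $\epsilon$ finds $\ell_{ac}=1$, $\ell_{aa}=3$ and $\ell_{ab}=2$, reads $A[1]$, and writes $A[9]=3$, $A[5]=4$ and $A[1]=7$.

\begin{lemma}\label{lem:inv}
Let $cx$ occur and let $i=f(c,x)$. Suppose that the prefixes of row $i$ processed so far are exactly the right special proper prefixes of $x$. Then $A[i]=b_{cx}$.
\end{lemma}

\begin{proof}
The hypothesis holds whenever Step~2 reads $A$, so by induction on time we may assume that all earlier steps computed correct values. A string $y$ can write into $A[i]$ only if it is a prefix of row $i$ and $cy$ is right special.

Let $y$ be the longest proper prefix of $x$ such that $cy$ is right special, and let $yd$ be the next prefix of $x$. By the choice of $y$ we have $R[cyd]=R[cx]$. Hence $R[yd]$ and its subrange $R[x]$ contain the same rows ending with $c$, and $f(c,yd)=i$. So $y$ wrote $b_{cyd}=b_{cx}$ into $A[i]$, and nothing has been written there since. If there is no such $y$, then $R[cx]=R[c]$ and $i=f(c,\epsilon)$, and $A[i]$ still has its initial value $b_c=b_{cx}$.
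\end{proof}

\begin{theorem}\label{th:inv}
Given $L$, the orderings, and the index of the row containing $s$, the string $s$ can be recovered in $\Oh(n)$ time and $\Oh(n)$ words of space.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:inv} at the end of the algorithm, with $c=L[i]$ and $x$ the first $n$ symbols of row $i$. It gives $A[i]=LF(i)$ for every $i$. Iterating $LF$ then spells $s$ backwards.

For the running time, we first count the triples $(c,x,d)$ listed in Step~1. The pairs $(x,d)$ are the edges of the compacted trie of the rotations, so there are fewer than $2n$. Let $\lambda(y)$ be the number of left extensions of an occurring string $y$, and let $N_m$ be the number of occurring strings of length $m$. Then $\sum_y(\lambda(y)-1)=\sum_{m\ge0}(N_{m+1}-N_m)=n-1$. Hence there are fewer than $3n$ triples.

Each triple costs constant time. After $\Oh(n)$ preprocessing, the first and last occurrence of each distinct symbol in a range of $L$ can be listed in constant time per symbol~\cite{Mut}. The values $\rank_{L[i]}(L,i)$, stored in an array, then give the counts. Grouping uses one reusable array of $\sigma$ buckets. A set of $w^{\Oh(1)}$ integers is sorted in linear time with dynamic fusion nodes~\cite{PT}. Finally, we store the queued strings in a tree where $cx$ is a child of $x$ with label $c$. Any symbol of such a string is found by a level ancestor query, which takes constant time under leaf insertions~\cite{AH}. This is what we need to access its ordering.
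\end{proof}

\section{Counting occurrences with a small index}\label{sec:count}

We could now recover $s$ and build an ordinary FM-index, but that would store a second copy of the text. In this section we keep searching on $L$, with the help of an index that is much smaller than the text.

\subsection{Sampling the rotations}

Theorem~\ref{th:old} computes $R^*[\cdot]$ for all the factors of the pattern, one starting position at a time from right to left. Our first index lets this computation begin within $\tau$ positions of the left end.

Let $1\le\tau<n$. The {\em key} of a position of $s$ is the shortest string starting there that has no period at most $\tau$. It exists because $s$ is primitive. Two positions at distance $\delta$, with $1\le\delta\le\tau$, have different keys, since a common key would have period $\delta$. Order the keys at random, and say that position $i$ is {\em sampled} if the least key among the positions $i,\dots,i+\tau$ is at $i$ or at $i+\tau$. This has probability $2/(\tau+1)$, so we can fix an order with at most $2n/\tau$ sampled positions. Any $\tau$ consecutive positions $i,\dots,i+\tau-1$ include a sampled one. Indeed, if the least key among $i,\dots,i+2\tau-1$ is at $j$, then $j$ is sampled when $j<i+\tau$, and $j-\tau$ is sampled otherwise.

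\begin{theorem}\label{th:sample}
For $1\le\tau<n$ there is an index of $\Oh((n/\tau)\log n)$ bits that, together with $L$ and the orderings, computes $R[P]$ for any pattern $P$ of length $p$ in $\Oh(\sigma\tau p)$ time.
\end{theorem}

\begin{proof}
We store the rows of the positions $1,\tau+1,2\tau+1,\dots$, which we call checkpoints, and a constant time dictionary with the rows of the sampled positions. We also store the compacted trie of the sampled rotations, truncated to length $n$. A node $y$ holds $|y|$, $R[y]$, the first symbols of its outgoing edges, and the position and row of one sampled rotation below it.

If $p\le3\tau$ we use Theorem~\ref{th:old}. Otherwise, let $e$ be the largest index such that $P[2\tau,e]$ has a period at most $\tau$. By periodicity, every factor of $P[1,e]$ has a copy starting before position $3\tau$. Working by increasing length, we can therefore compute $R^*[\cdot]$ for all these factors in $\Oh(\sigma\tau p)$ time. Within the same bound we compute it for all the factors of $P$ of length at most $\tau$. If $e=p$, or if $P[1,e+1]$ does not occur, we are done.

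Since $P[2\tau,e+1]$ has no period at most $\tau$, for $i\le\tau$ the string $P[i,e+1]$ determines the keys of its first $\tau+1$ positions. Hence either all its occurrences start at sampled positions, or none does. The first case holds for some $i\le\tau$, which we find by looking up one row of each range $R[P[i,e+1]]$.

We descend the trie with $P[i,p]$, comparing only the first symbol of each edge. If $P[i,p]$ occurs, the descent succeeds and the node reached stores one of its occurrences. To verify this candidate, we check that its row is in $R[P[i,e+1]]$, which confirms its first $\tau$ symbols. Then, for each checkpoint inside the candidate, we check that its row is in $R[y]$, where $y$ is the aligned factor of $P$ of length $\tau$, truncated at the end of $P$. These factors cover the rest of the candidate. If the descent or a check fails, $P$ does not occur.

Otherwise, since the trie contains all the rotations prefixed by $P[i,e+1]$, the visited nodes and their children give $R^*[P[i,j]]$ for $e<j<p$. By Theorem~\ref{th:old} we obtain the same values for the starting positions $i-1,\dots,1$, in $\Oh(\sigma p)$ time each, and finally $R[P]$.
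\end{proof}

With $\tau=\lceil\log n\,\log\log n\rceil$ the index takes $o(n)$ bits and the search time is nearly linear. With $\tau$ constant, however, the index is larger than the text. We remove this obstacle in the next two subsections, where $\sigma$ is a constant.

\subsection{The structure of frequent substrings}

Fix an integer $\tau\ge2$, let $T=\sigma\tau^2$, and assume $T<n$.

\begin{definition}
An occurring string $x$ is {\em frequent} if $\ell_x>T$, {\em heavy} if $\ell_x>\tau$, and {\em light} if $\ell_x\le\tau$. A {\em stem} is an occurring string $xd$ that is not frequent, with $x$ frequent and $d\in\Sigma$. Symmetrically, a {\em crossing string} is an occurring string $cx$ that is not frequent, with $x$ frequent and $c\in\Sigma$. An {\em anchor} is a stem that is also a crossing string.
\end{definition}

Frequent strings and heavy strings are closed under taking factors. Every row has exactly one stem as a prefix. The at most $T$ rows with a given stem form a {\em block}, which is a range both in $\Mx(s)$ and in the standard matrix. A block is {\em mixed} if its rows do not all end with the same symbol. There may be $\Theta(n)$ blocks, but we will show that few of them are mixed.

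Every frequent string has a heavy left extension and a heavy right extension. We call a frequent string $x$ {\em regular} if it has only one of each, say $cx$ and $xd$, and every occurring string $c'xd'$ has $c'=c$ or $d'=d$. A {\em fork} is a string with at least two heavy right extensions.

\begin{lemma}\label{lem:regular}
There are fewer than $n/\tau$ forks, and at most $4n/\tau+1$ frequent strings are not regular.
\end{lemma}

\begin{proof}
The leaves of the trie of the heavy strings have disjoint ranges of size greater than $\tau$. So this trie has fewer than $n/\tau$ leaves, and fewer than $n/\tau$ forks. Symmetrically, fewer than $n/\tau$ strings have two heavy left extensions.

Consider the remaining nonempty frequent strings $x$ that are not regular. Each has a unique heavy right extension $xd$, and an occurrence $s[i,j]$ such that $s[i-1,j]$ and $s[i,j+1]$ are light. Choose one such occurrence for each $x$. Different strings get different starting positions, because $x$ is the longest heavy string starting at $i$. For at most $n/\tau$ of them, no chosen occurrence starts at any of $i+1,\dots,i+\tau$ (modulo $n$).

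For each of the others there is a chosen occurrence $s[i',j']$ with $i<i'\le i+\tau$. We have $j'>j$, since otherwise the light string $s[i'-1,j']$ would be a factor of $x$. If $i'>j$, then $|x|\le\tau$. If $i'\le j$, then $y=s[i',j]$ is a fork: both $yd$ and $s[i',j+1]$ are heavy, and $s[j+1]\ne d$. Let $\Phi$ consist of $\epsilon$ and the forks. In both cases $x\notin\Phi$, but $x$ has a suffix in $\Phi$ of length at least $|x|-\tau$.

Now arrange the frequent strings in a tree by left extension. Its leaves have disjoint sets of ending positions, so there are fewer than $n/T$ of them. Since $\Phi$ is closed under suffixes, it meets each root-to-leaf path in an initial segment. The string $x$ is one of the $\tau$ nodes that follow this segment on some path. This leaves at most $\tau n/T\le n/\tau$ possibilities.
\end{proof}

Let $L'$ be the string obtained from the standard BWT $L_0$ by sorting the symbols inside each block.

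\begin{lemma}\label{lem:few}
Each of the following numbers is $\Oh(n/\tau)$: the mixed blocks, the right special crossing strings, the runs of $L'$, and the anchors.
\end{lemma}

\begin{proof}
Call a stem $xd$, and its block, {\em ordinary} if $xd$ is light and $x$ is regular. There are fewer than $n/\tau$ heavy stems, since blocks are disjoint. So by Lemma~\ref{lem:regular} only $\Oh(n/\tau)$ stems are not ordinary. By regularity, all the rows of an ordinary block end with the symbol $c$ for which $cx$ is heavy. This bounds the mixed blocks, that is, the stems with two left extensions. The mirror argument bounds the right special crossing strings.

Each block that is not ordinary accounts for at most $\sigma+1$ run boundaries of $L'$. Suppose that two adjacent ordinary blocks have different symbols $c$ and $c'$, and let $y$ be the longest common prefix of their stems. Then $y$ is frequent and both $cy$ and $c'y$ are heavy, so $y$ is not regular. Each $y$ arises from fewer than $\sigma$ adjacent pairs. This bounds the runs.

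There are at most $\sigma$ anchors of length one and fewer than $n/\tau$ heavy anchors. Any other anchor is a light string $cxd$ with $cx$ and $xd$ frequent. Then $cx$ has a heavy extension $cxd'$ with $d'\ne d$, so $x$ is a fork. Hence there are at most $\sigma^2n/\tau$ such anchors.
\end{proof}

We also need to translate positions between the two matrices. The next lemma is a simple case of known results on separable and pattern-avoiding permutations~\cite{CJKS,KO}. We include a proof for completeness.

\begin{lemma}\label{lem:perm}
Consider a tree with $K$ leaves whose internal nodes have between $2$ and $\sigma$ children, and two ways of ordering the children of its nodes. The permutation between the two resulting orders of the leaves can be stored in $\Oh(K)$ bits and evaluated in constant time.
\end{lemma}

\begin{proof}
Let $g=\lceil\gamma\log(K+1)\rceil$ for a small constant $\gamma>0$. As the degree is bounded, we can cut the tree into $\Oh(K/g)$ connected pieces of $\Oh(g)$ nodes. In either order, the leaves of a piece with $m$ pieces attached below it form at most $m+1$ intervals. Hence listing the leaves piece by piece only rearranges $\Oh(K/g)$ intervals. Such a rearrangement is stored as a $K$-bit vector with $\rank$ support, marking the intervals, and $\Oh(\log K)$ bits per interval. The boundaries of the pieces are stored in the same way. Inside a piece, the permutation is determined by the shape of the piece and its two orderings, which take $\Oh(g)$ bits. It is evaluated with a shared table of $2^{\Oh(g)}=\Oh(K)$ bits.
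\end{proof}

\subsection{Counting in linear time}

The plan is to run a backward search in the {\em standard} matrix, of which we store only $L'$. We turn to $L$ when the search is inside a mixed block. For this we maintain the part of the trie of the rotations that the pattern meets inside the current block.

For an anchor $z$, let $D_z$ be the trie, rooted at $z$, formed by the crossing strings with prefix $z$ and their right extensions. The stem that prefixes a crossing string is an anchor, and the prefixes in between are crossing strings. So the internal nodes of these tries are exactly the crossing strings, and the branching nodes are the right special ones. There are at most $n$ crossing strings, since exactly one ends at each position of $s$. Thus the tries have $\Oh(n)$ nodes altogether. By Lemma~\ref{lem:few}, they have $\Oh(n/\tau)$ nodes after compaction.

The {\em record} of $z$ lists the compacted trie $D_z$ in preorder, with children in alphabetical order. For each node $y$ it gives the number of children, the value $\ell_y\le T$, and the first symbol and the length of the incoming edge, the latter in Elias $\gamma$ code. There are $\Oh(n/\tau)$ edges, of total length $\Oh(n)$. By concavity of the logarithm, the records take $\Oh((n/\tau)\log\tau)$ bits. A record has $\Oh(T)$ nodes. Given the first row of $R_0[z]$, we can decode it in $\Oh(T)$ time and obtain $R_0[y]$ and $|y|-|z|$ for each node $y$. Note that $|z|$ is not stored, since it may need $\log n$ bits.

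The index has three parts.
\begin{enumerate}
\item The string $L'$, run-length encoded as in~\cite{MN}. For each symbol we keep the starting positions and the cumulative lengths of its runs.
\item The first rows of the mixed blocks in each of the two matrices, and the permutation that matches them. We store the latter by applying Lemma~\ref{lem:perm} to the compacted trie of their stems.
\item The first rows, in the standard matrix, of the blocks of the anchors, with their records and the starting offsets of these records.
\end{enumerate}
Apart from the permutation and the records, we have a constant number of increasing sequences of $\Oh(n/\tau)$ integers bounded by $\Oh(n)$. In Elias-Fano form they take $\Oh((n/\tau)\log\tau)$ bits and support access and predecessor queries in $\Oh(\log\tau)$ time (see~\cite{Nav}). In particular, $\rank$ and $\sel$ on $L'$ take $\Oh(\log\tau)$ time.

If $x$ is frequent or a stem, then $R_0[x]$ is a union of blocks, so $\rank$ on $L'$ and on $L_0$ agree at its two ends. For such $x$, the usual backward search step on $L'$ correctly computes $R_0[cx]$ from $R_0[x]$.

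\begin{definition}
Let $X$ be a suffix of the pattern that occurs and is not frequent, and let $z$ be the stem that prefixes it. The {\em state} of $X$ consists of $|z|$, $R_0[z]$, and the list of the right special proper prefixes $y$ of $X$ with $|y|\ge|z|$. The list is sorted by length, and each $y$ is represented by $|y|$ and the values $\ell_{yd}$ for $d\in\Sigma$.
\end{definition}

The list has fewer than $T$ elements, because $\ell_y$ strictly decreases along it. If it is empty then $\ell_X=\ell_z$. Otherwise $\ell_X=\ell_{yd}$, where $y$ is the last element and $d$ is the symbol following $y$ in $X$.

\begin{lemma}\label{lem:first}
If $X$ is a crossing string, its state can be computed from $R_0[X]$ in $\Oh(T+|X|\log\tau)$ time.
\end{lemma}

\begin{proof}
The stem $z$ of $X$ is an anchor, and a predecessor query finds its record. The list consists of the branching nodes of $D_z$ whose range strictly contains $R_0[X]$. It remains to find $|z|$.

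If $r$ is the $t$-th row of $R_0[c]$, let $F(r)=c$ and $\psi(r)=\sel_c(L',t)$. If $cx$ is frequent or a stem, then $x$ is frequent or a stem, and hence $\psi$ maps $R_0[cx]$ into $R_0[x]$. By induction, the sequence $F(r),F(\psi(r)),\dots$ begins with the stem of row $r$.

Take for $r$ each of the at most two rows adjacent to $R_0[z]$, and compare this sequence with $X$ up to the first mismatch. Neither of two distinct stems is a prefix of the other, so we obtain the length of the longest common prefix of $z$ and row $r$. This length is less than $|z|$. It equals $|z|-1$ for at least one of the rows, because $z$ without its last symbol is frequent and so has a strictly larger range. Thus $\Oh(|z|)$ $\sel$ queries determine $|z|$.
\end{proof}

\begin{lemma}\label{lem:step}
Given the state of $X$ and the symbol $c$ preceding it in the pattern, in $\Oh(T)$ time we can compute the state of $cX$ or establish that $cX$ does not occur.
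\end{lemma}

\begin{proof}
Let $z$ be the stem of $X$. We compute $R_0[cz]$ on $L'$, and stop if it is empty. If $\ell_{cz}=\ell_z$, all the rows of the block end with $c$. Then $\ell_{cX}=\ell_X$, and $\ell_{cyd}=\ell_{yd}$ for every $y$ in the list and every $d$.

Otherwise the block is mixed, and the second part of the index gives its range $R[z]$ in $\Mx(s)$. The first element $y$ of the list has $R[y]=R[z]$. Using $\pi_y$ and the stored counts we obtain all the ranges $R[yd]$. One of them is the range of the next element, and continuing in this way we reach $R[X]$. Now $\rank$ queries on $L$ give all the values $\ell_{cyd}$, as well as $\ell_{cX}$. We stop if $\ell_{cX}=0$.

In both cases we keep the strings $cy$ that are right special. These are all the right special proper prefixes of $cX$ of length at least $|cz|$.

The stem $z'$ of $cX$ is a prefix of $cz$, because $cz$ is not frequent. If $z'=cz$, then $z'$ is not an anchor, as $z$ is not frequent. If $z'$ is shorter, then deleting its first symbol gives a proper prefix of $z$, so $z'$ is an anchor. We distinguish the two cases by testing whether $R_0[cz]$ lies in the block of an anchor. In the first case the state is complete. In the second, $cz$ is not a crossing string, but $cz$ without its last symbol is one. So $cz$ is a leaf of $D_{z'}$, and we recognize it by its range. The record gives $R_0[z']$ and $|cz|-|z'|$, hence $|z'|$. The branching nodes above this leaf are the missing elements of the list.
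\end{proof}

\begin{theorem}\label{th:main}
Let $\sigma$ be constant. For every $\tau\ge2$ there is an index of $\Oh((n/\tau)\log\tau)$ bits that, together with $L$ and the orderings, counts the occurrences of any pattern of length $p$ in $\Oh(\tau^2p)$ time.
\end{theorem}

\begin{proof}
If $T\ge n$, then $p\le T$ and Theorem~\ref{th:old} suffices. Otherwise we run a backward search on $L'$ as long as the current suffix of the pattern is frequent. The first suffix that is not frequent either does not occur or is a crossing string. In the latter case we apply Lemma~\ref{lem:first} once, and then Lemma~\ref{lem:step} for each remaining symbol.
\end{proof}

\begin{corollary}\label{cor:main}
Over a constant size alphabet, every context adaptive BWT supports counting in $\Oh(p)$ time with redundancy $\alpha n$, for any fixed $\alpha>0$. It also supports counting in $\Oh(g(n)\,p)$ time with redundancy $o(n)$, for any function $g(n)\to\infty$.\qed
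\end{corollary}

\section{Lower bounds for counting}\label{sec:lb}

An {\em instance} is a string of length $n$ together with its orderings. A {\em scheme} with redundancy $\rho$ and cost $t$ assigns an index of $\rho$ bits to each instance, and has a deterministic query algorithm. Given a pattern $P$ of length $p$, the algorithm returns $\ell_P$ after reading at most $t$ orderings $\pi_x$, for contexts $x$ of its choice. Computation, and access to the index and to the whole of $L$, are free. So our bounds hold however $L$ is represented. They apply in particular to the algorithms of Theorems~\ref{th:old}, \ref{th:sample} and~\ref{th:main}. Our hard instances use only the standard ordering and its reverse.

We consider families of instances indexed by a set $\mathcal X\subseteq\{0,1\}^M$. We require that all the instances have the same $L$, and that each $\pi_x$ is either the same in all of them or determined by one fixed coordinate. Reading an ordering of the second kind counts as reading that coordinate. Let $\eta(\delta)=\delta-\delta\log\delta-(1-\delta)\log(1-\delta)$.

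\begin{lemma}\label{lem:enc}
Let $0<\delta\le1/2$. Suppose that for every $\xi\in\mathcal X$ there is a set of patterns such that:
\begin{enumerate}
\item on these patterns and the instance $\xi$, the algorithm reads at most $\delta M$ coordinates in total;
\item there is a set of at least $\gamma M$ coordinates on which $\xi$ agrees with every instance of $\mathcal X$ in which these patterns have the same counts.
\end{enumerate}
Then $\log|\mathcal X|\le\rho+(1-\gamma+\eta(\delta))M$.
\end{lemma}

\begin{proof}
Label $\xi$ with its index, the set of coordinates read, and their values. There are at most $2^{\rho+\eta(\delta)M}$ labels. If $\xi'$ has the same label as $\xi$, then on the patterns chosen for $\xi$ the algorithm behaves identically in the two instances, and so returns the same counts. Hence each label is shared by at most $2^{(1-\gamma)M}$ instances.
\end{proof}

\subsection{The quadratic bound is optimal}

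Let $h=2k+1\ge3$ and $N=3h+2$. We build a string over $\{\ta,\tb,\mathtt0,\mathtt1\}$ out of $m\le2^{N-1}$ gadgets. Each gadget hides one bit, which depends on $h^2$ orderings but leaves no trace in $L$.

A {\em configuration} is an $h\times h$ binary matrix $(\xi_{ij})$ for which there are bits $u_1,\dots,u_{h+1}$ with
\[
\sum_{j=1}^h\xi_{ij}=k+u_i\quad(1\le i\le h),\qquad\sum_{i=1}^hu_i=k+u_{h+1}.
\]
Its {\em secret} is $u_{h+1}$, a majority of majorities. Define a permutation $\mu$ of $\{1,\dots,N\}$ by
\[
\mu(i)=h+2i-1,\quad\mu(h+1+i)=h+2i\quad(1\le i\le h+1),\qquad\mu(2h+2+j)=j\quad(1\le j\le h).
\]
Let $\theta$ be the involution of the same set that exchanges $i$ and $h+1+i$ for each $i$ with $u_i=1$.

Each gadget has its own configuration and two {\em names} $G,G'\in\{\mathtt0,\mathtt1\}^N$, all $2m$ names being distinct. It contributes the words
\[
W_r=\ta^r\,G\,\tb^{\mu(\theta(r))}\,\ta^{\theta(r)}\,G'\,\tb^{\mu(r)}\qquad(1\le r\le N),
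\]
each of length at most $6N$. The string $s$ is the concatenation of the words $W_{h+1}$ of all the gadgets, followed by all the other words in a fixed order. Its length is $n=2mN(2N+1)$.

For each name and each $r\le N$, exactly one occurrence of the name is preceded by a maximal run $\ta^r$. This occurrence is followed by the maximal run $\tb^{\mu(\theta(r))}$. We call $r$ and $\mu(\theta(r))$ its {\em left} and {\em right length}. In particular, $s$ is primitive.

All the orderings are standard, with $\ta<\tb$, except that for both names $Z$ of each gadget we reverse those of the contexts
\[
\ta^iZ\tb^j\quad(1\le i,j\le h,\ \xi_{ij}=1)\qquad\text{and}\qquad\ta^{h+1}Z\tb^{h+2i-1}\quad(1\le i\le h).
\]

\begin{lemma}\label{lem:sameL}
The string $L$ does not depend on the configurations.
\end{lemma}

\begin{proof}
Call the shortest prefix of a row that contains a whole name its {\em head}. The heads are sorted in the standard way. The set of factors $Z\tb^j\ta^rZ'$ joining consecutive names does not depend on the configurations, and each of them occurs once. A head is either of the form $\ta^iZ$ with $i\ge0$, or a proper suffix of one of these factors that contains $\tb\ta^rZ'$. A head of the second kind prefixes one row, and the factor determines the last symbol of that row. A head $\ta^iZ$ prefixes $N$ rows if $i=0$, all ending with $\ta$, and $N-i+1$ rows otherwise. So it suffices to examine $R[\ta^iZ]$ for $i\ge1$.

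The rows in this range correspond to the occurrences of $Z$ with left length at least $i$. All of them end with $\ta$, except the one with left length $i$. We show that the position of this exceptional row is fixed. A row with right length $j$ precedes all those with larger right length if $\pi_{\ta^iZ\tb^j}$ is standard, and follows them if it is reversed. Call the right lengths $h+2i'-1$ and $h+2i'$ the {\em pair} $i'$. For $i\le h+1$, the range contains the right lengths $1,\dots,h$, both members of pair $i$, and only the member $h+2i'-u_{i'}$ of each pair $i'<i$. The exceptional row has right length $h+2i-1+u_i$, and it precedes all the rows with larger right length.

If $i\le h$, the exceptional row is preceded by $h-k-u_i$ rows with right length at most $h$, by one row from each earlier pair, and by $u_i$ rows from pair $i$. The total is $h-k+i-1$.

If $i=h+1$, it is preceded by the $h$ rows with right length at most $h$, by one row for each $i'\le h$ with $u_{i'}=0$, and by $u_{h+1}$ rows from pair $h+1$. The total is $h+(h-k-u_{h+1})+u_{h+1}=2h-k$.

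If $i>h+1$, the rows are sorted by right length. At most one member of each pair is present, and the order does not depend on which one it is.
\end{proof}

\begin{theorem}\label{th:lb1}
Let $h\ge3$ be odd, $N=3h+2$, $11\le m\le2^{N-1}$, $n=2mN(2N+1)$, and $6N<p\le6Nm$. Over an alphabet of four symbols, every scheme with redundancy $\rho\le m/2$ has cost $\Omega(hp)$.
\end{theorem}

\begin{proof}
Let $q=\lfloor(p-1)/(6N)\rfloor$, so that $1\le q\le m$. A factor of $s$ of length $p$ can contain $q$ consecutive words $W_{h+1}$ and the $\tb$ before them. For each instance, fix $\lceil m/q\rceil\le2m/q$ such factors covering all these words, and use them as patterns. The string $\tb\ta^{h+1}G\tb^{3h+1+u}\ta$ occurs only if $u$ is the secret of the gadget named $G$. So every instance in which these patterns occur has the same $m$ secrets.

Call an entry of a configuration {\em sensitive} if $\xi_{ij}=u_i=u_{h+1}$. There are exactly $(k+1)^2\ge h^2/4$ sensitive entries. Flipping one gives a configuration with the opposite secret, in which the same entry is sensitive. These flips are therefore the edges of a regular graph on the configurations.

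For each gadget independently, choose a uniformly random edge and one of its two endpoints at random. The endpoints define an instance. Given this instance, the entry flipped by each chosen edge is uniform among the sensitive entries of its gadget. On the patterns of the instance the algorithm reads at most $2mt/q$ orderings, each concerning at most one entry. So the expected number of chosen entries that it reads is at most $8mt/(qh^2)$.

Suppose that $t\le qh^2/256$. By Markov's inequality, at most $m/16$ chosen entries are read with probability at least $1/2$. Fix the edges so that this happens for at least half of the $2^m$ choices of endpoints, and let $\mathcal X\subseteq\{0,1\}^m$ be the set of the corresponding vectors of secrets. By Lemma~\ref{lem:sameL} we can apply Lemma~\ref{lem:enc}, with $M=m$, $\gamma=1$ and $\delta=1/16$. Since $\eta(1/16)<0.4$, we get $m-1\le m/2+0.4m$, which contradicts $m\ge11$. Hence $t>qh^2/256=\Omega(hp)$.
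\end{proof}

Here $m=\Theta(n/h^2)$, and $h$ can range from $\Theta(\log n)$ to $\Theta(\sqrt n)$. Taking $p=6N+1$ shows that, for a constant size alphabet, the quadratic bound of Theorem~\ref{th:old} is optimal, even if $\Theta(n/p^2)$ extra bits are allowed. For longer patterns and $\rho=\lfloor m/2\rfloor$, the bound reads $\Omega(p\sqrt{n/\rho})$.

\subsection{Linear time needs linear redundancy}

Theorem~\ref{th:lb1} only reaches $\rho=\Oh(n/\log^2n)$, because the names must be distinct. For larger redundancies we use de Bruijn sequences. Recall that there are $2^{2^{k-1}-k}$ circular binary strings of length $2^k$ in which each string of length $k$ occurs once~\cite{dB}.

\begin{theorem}\label{th:lb2}
There is a constant $\beta>0$ such that, for $n=2^k$ large enough and $2k\le p\le n^{1/20}$, every scheme for the binary alphabet with redundancy $\rho$ has cost
\[
t\ \ge\ \beta\,p\left(\log\frac{n}{\rho+\sqrt n}-7\right).
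\]
In particular, no scheme with redundancy $o(n)$ has cost $\Oh(p)$.
\end{theorem}

\begin{proof}
{\em The instances.} Assign a bit $\xi_y$ to each binary string $y$ with $|y|<k$. Let $\pi_y$ be reversed if $\xi_y=1$, and let all the other orderings be standard. Sort the strings $x$ of length $k$ with these orderings. The position of $x$, counted from zero, has binary digits $x_j\oplus\xi_{x_1\cdots x_{j-1}}$. Let
\[
\varphi(x)=\bigoplus_{j=1}^k\bigl(x_j\oplus\xi_{x_1\cdots x_{j-1}}\bigr).
\]
Changing $x_k$ changes $\varphi(x)$, so $x\mapsto\varphi(x)x_1\cdots x_{k-1}$ is a permutation. If it is a single cycle, it defines a de Bruijn sequence $s$ in which each $x$ is preceded by $\varphi(x)$, and we call $\xi$ {\em valid}. For every valid $\xi$, each symbol of $L$ is the parity of the digits of its position. Thus $L$ is always the same prefix of the Thue-Morse word.

Given a de Bruijn sequence and the bits $\xi_y$ for $|y|<k-1$, exactly one choice of the remaining $n/2$ bits produces that sequence. So all the sequences arise equally often, and a fraction $2^{n/2-k}/2^{n/2}=1/n$ of the assignments is valid.

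{\em Fresh positions.} Let $\kappa_0=\lceil k/2\rceil$. A position is {\em fresh} if the factor of length $\kappa_0$ starting there does not start at any of the $p$ preceding positions. A string with fewer than $n/4$ fresh positions can be cut, at a suitable offset, into segments of length $\kappa_0$ of which at most $n/(4\kappa_0)$ start at a fresh position. Write these segments and $\Oh(p)$ symbols at the two ends literally, and replace every other segment with the distance to an earlier copy. With one flag per segment, this takes at most
\[
n/4+(n/\kappa_0)(2+\log p)+\Oh(p)\le0.35n+o(n)
\]
bits. There are $2^{n/2-k}$ de Bruijn sequences, so for large $k$ at least half of them have $n/4$ or more fresh positions. Call the corresponding assignments {\em good}. They are at least a fraction $1/(2n)$ of all the assignments.

{\em Choosing a context length.} Consider the lengths $\kappa<k$ with $2^\kappa\ge64(\rho+\sqrt n)$. They are all at least $\kappa_0$, and their number $D$ is at least $\log(n/(\rho+\sqrt n))-7$. We may assume $D\ge1$. For a good $\xi$, take as pattern the factor of $s$ of length $p$ at a random position. For one of the $D$ lengths $\kappa$, the algorithm reads on average at most $t/D$ orderings with context of length $\kappa$. Some $\kappa$ serves in this way at least a fraction $1/(2nk)$ of all the assignments. Let $M=2^\kappa$. By averaging, we can fix the bits $\xi_y$ with $|y|\ne\kappa$ so that the set $\mathcal X\subseteq\{0,1\}^M$ of good completions served by $\kappa$ has size at least $2^M/(2nk)$.

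{\em Choosing the patterns.} Fix $\xi\in\mathcal X$. The pattern at position $v$ {\em tests} a string $y$ of length $\kappa$ if $y$ starts at one of $v+1,\dots,v+p-k$. In that case the pattern contains $\varphi(x)x$ for some $x$ of length $k$ prefixed by $y$. The only coordinate on which $\varphi(x)$ depends is $\xi_y$. Hence every instance of $\mathcal X$ in which the pattern occurs has the same bit $\xi_y$.

Let $g_y$ be the number of fresh positions where $y$ starts. Then $g_y\le\ell_y=n/M$ and $\sum_yg_y\ge n/4$. These positions are more than $p$ apart, so a random pattern tests $y$ with probability at least $g_y(p-k)/n$. Draw $\lceil M/(p-k)\rceil\le4M/p$ independent random patterns. They test $y$ with probability at least $1-e^{-g_yM/n}\ge g_yM/(2n)$, so they test at least $M/8$ strings on average. As they never test more than $M$, they test at least $M/16$ with probability at least $1/16$.

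Fix a constant $0<\delta\le1/2$ with $\eta(\delta)\le1/32$, and suppose that $t\le\delta pD/128$. On the drawn patterns the algorithm reads on average at most $4Mt/(pD)\le\delta M/32$ coordinates. So it reads more than $\delta M$ with probability at most $1/32$. Some draw therefore satisfies both conditions of Lemma~\ref{lem:enc} with $\gamma=1/16$. We obtain $M-\log(2nk)\le\rho+M-M/32$, that is, $M\le32(\rho+\log(2nk))$. For large $k$ this contradicts $M\ge64(\rho+\sqrt n)$. The theorem follows with $\beta=\delta/128$.
\end{proof}

\section{Conclusions and Future Directions of Research}

We have shown that all context adaptive BWTs can be inverted in linear time, with no restriction on the orderings. For a constant size alphabet, Corollary~\ref{cor:main} and Theorem~\ref{th:lb2} also determine when deterministic linear time search is possible for the whole class: any constant number of extra bits per symbol is enough, however small, and a vanishing number is not. Without extra bits, the quadratic algorithm of~\cite{GMRS} cannot be improved.

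We have not determined the exact trade-off between these extremes. With redundancy $\rho$, our indices spend $\Oh((n/\rho)\log n)$ and $\Oh((n/\rho)^2\log^2(n/\rho))$ time per pattern symbol, whereas our strongest lower bound is $\Omega(\sqrt{n/\rho})$. Our lower bounds concern deterministic algorithms that receive the orderings as input. They leave open whether an algorithm allowed to err, or one designed for a particular rule, can reach linear time with $o(n)$ extra bits; for local orderings the latter is known to be possible. Finally, it would be useful to extend Theorem~\ref{th:main} to large alphabets and to locating occurrences, and to study how quickly our indices can be built.

\end{document}
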